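\documentclass[pra]{revtex4}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Sine Law for the Quantum Weight Decision Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Boolean function of $N$ inputs takes the value 1 either $r$ or $r+d$ times,
where without loss of generality $2r+d\le N$. For every $d\ge2$, it is shown
that the best sure-success quantum algorithm for deciding which is the case makes
$\sqrt{r(N-r)}\,\sin(\pi/2d)+O(\sqrt{N/(r+d)})$ function evaluations. For weights
bounded away from 0 and 1, this fixes the complexity to within an additive
constant, however small the gap. The same leading term is obtained for $d=1$ as
$r\to\infty$, and the formula is extended to every error probability. It follows
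that schemes based on Grover iterations are not asymptotically optimal for any
fixed gap.
\end{abstract}

\maketitle

\section{Introduction}

The number of queries needed by a quantum computer is known up to a constant
factor for many problems, but the constant itself is known for few of them.
Unstructured search is one of the exceptions. Grover's algorithm \cite{Grover97}
can be made to succeed with certainty \cite{Hoyer00,Long01}, and its coefficient
$\pi/4$ cannot be lowered \cite{Zalka99}.

A natural extension of search is the weight decision problem. A Boolean function
of $N$ inputs is promised to have weight $\rho=r/N$ or $\rho'=r'/N$, and one has
to tell which. Sure-success algorithms built from Grover iterations were given by
Braunstein \emph{et al.} \cite{Braunstein07} and by Choi and Braunstein
\cite{Choi11}. Uyan\i k and Turgut \cite{UT13} reduced the analysis of a
generalized iteration to a convex hull problem, and estimated its cost as
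$2\sqrt{\rho(1-\rho)}/|\rho-\rho'|$. This order of magnitude is optimal
\cite{NW99}, and its dependence on the error probability is also known up to
constant factors \cite{PYY25,LL26}.

He, Sun, Yang and Yuan \cite{He18} obtained upper and lower bounds that differ by
at most one for most pairs $(\rho,\rho')$. Their lower bound keeps the weights
fixed and takes $N$ sufficiently large, so it does not apply to a small gap
$d=r'-r$. Xu \emph{et al.} \cite{Xu26} showed that $m$ queries realize any
acceptance polynomial of degree $2m$ that maps $[0,1]$ into itself. They also
study two-weight costs, and derive limit laws for random promises whose gaps grow
with $N$. In another direction, Deng \emph{et al.} \cite{Deng26} compute $r$ with
bounded error in $N/2+O(N^{1/3})$ queries. Their algorithm moves a wave packet
along a line whose sites count disjoint pairs of inputs with unequal values.

Here it is shown that the cost of sure-success weight decision is
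$\sqrt{r(N-r)}\sin(\pi/2d)$, with a remainder that is uniform in $N$, $r$ and
$d\ge2$. The lower bound applies to all quantum algorithms. The upper bound uses
the same line as Ref.~\cite{Deng26}, but trades the speed of the packet against
the growth of a relative phase between the two weights.
Section~\ref{sec:pre} reduces the problem to walks on this line.
Section~\ref{sec:res} states the main theorem, proves the two bounds and compares
them with earlier work. Section~\ref{sec:con} contains concluding remarks.

\section{Preliminaries and the Reduction of the Problem}
\label{sec:pre}

Let $f:\{0,\dots,N-1\}\to\{0,1\}$ take the value 1 exactly $k$ times, where
$k\in\{r,r'\}$ and $d=r'-r>0$. Complementing $f$ if necessary, we assume
$r+r'\le N$. One evaluation is the unitary
$U_f\ket{x\pm}=(\pm1)^{f(x)}\ket{x\pm}$. Ancillas and operations independent of
$f$ are free. For $0\le\varepsilon<1/2$, let $m_\varepsilon$ be the least number
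of evaluations that determines $k$ with error at most $\varepsilon$ for every
admissible $f$. We will use the bound
\begin{equation}
m_0=O\bigl(\sqrt{(N-r)r'}/d\bigr),\label{eq:He}
\end{equation}
which holds for all $0\le r<r'\le N$ \cite[Corollary 1]{He18}.

Let $X,Y,Z$ be the Pauli matrices. For $j<N/2$ and $j\le k\le N-j$, define the
reflection $M_j(k)=Z\cos\alpha_j(k)+X\sin\alpha_j(k)$ by
\begin{equation}
\cos\alpha_j(k)=\frac{N-2k}{N-2j},\qquad
\sin\alpha_j(k)=\frac{2\sqrt{(k-j)(N-k-j)}}{N-2j}.\label{eq:alpha}
\end{equation}
A \emph{walk} has a Hilbert space at each \emph{level} $j=0,1,\dots$. Its state
$\psi(k)=\bigoplus_j\psi_j(k)$ starts as a fixed unit vector at level 0. Squared
norms will be called \emph{masses}. A step has two parts.
\begin{enumerate}
\item Isometries independent of $k$ split each $\psi_j$ as
$a_j\oplus b_j\oplus c_j$. Here $b_0=0$, and $a_j$ and $b_{j+1}$ lie in copies of
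the same space, which may be zero.
\item On each \emph{edge} $(j,j+1)$ the pair $(a_j,b_{j+1})$ is multiplied by
$M_j(k)$. The components $c_j$ are \emph{idle}.
\end{enumerate}
At the end the level is measured, and a measurement within that level gives the
answer. Levels above $\min(k,N-k)$ are never occupied, so $M_j(k)$ need not be
defined there.

The following reduction combines the decomposition of Ambainis, \v Spalek and de
Wolf \cite{ASW06} (see also \cite{LL26}) with the purification argument of Barnum,
Saks and Szegedy \cite{BSS03}. The coefficients \eqref{eq:alpha} are also those of
the walk in Ref.~\cite{Deng26}.

\begin{thm}\label{thm:walk}
The number $m_\varepsilon$ equals the least number of steps of a walk whose error
is at most $\varepsilon$ for both $k=r$ and $k=r'$.
\end{thm}

\begin{proof}
Regard the truth table of $f$ as a basis state of $N$ qubits. Addition of angular
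momenta gives $(\mathbb C^2)^{\otimes N}=\bigoplus_j\mathcal W_j\otimes\mathcal S_j$.
Here $\mathcal W_j$ has spin $N/2-j$ and basis $\ket{j,k}$, $j\le k\le N-j$, and
the $\mathcal S_j$ are inequivalent irreducible representations of the
permutation group. Coupling qubit $x$ last gives
$\mathcal S_j=\mathcal S^x_j\oplus\mathcal S^x_{j-1}$, where $\mathcal S^x_j$ is
the multiplicity space of spin $(N-1)/2-j$ for the other qubits. The
Clebsch--Gordan coefficients have squares $(N-k-j)/(N-2j)$ and $(k-j)/(N-2j)$.
With a choice of sign independent of $k$, they show that $Z_x$ acts as $M_j(k)$ on
the span of $\ket{j,k}\ket{e}$ and $\ket{j+1,k}\ket{e}$, for each
$e\in\mathcal S_j^x$.

Given an algorithm with states $\phi_f$, define vectors $\psi_j(k)$ by
\[
\Psi(k)=\binom Nk^{-1/2}\sum_{f:\,|f^{-1}(1)|=k}\ket f\otimes\phi_f
=\sum_j\ket{j,k}\otimes\psi_j(k).
\]
Free operations act on each $\psi_j(k)$ independently of $k$. Let $a_j$ collect
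the components in $\mathcal S_j^x\otimes\ket{x-}$ for all $x$, let $b_j$ collect
those in $\mathcal S_{j-1}^x\otimes\ket{x-}$, and let $c_j$ be the rest. An
evaluation is then a step of a walk. The error of this walk is the average error
of the algorithm on each weight.

Conversely, take a walk and put
\[
\tau[\psi]=\bigoplus_j\sum_{k,k'\in\{r,r'\}}\ip{\psi_j(k')}{\psi_j(k)}\,
\ket{j,k}\bra{j,k'}\otimes\frac{I}{\dim\mathcal S_j}.
\]
We show by induction that an algorithm can make $\tau[\psi]$ the reduced operator
of $\Psi(r)+\Psi(r')$ on the $N$ qubits. This holds initially. For a given step,
let $\pi_j$ be the reduced operator on $\mathcal W_j\oplus\mathcal W_{j+1}$ of
$\sum_k(\ket{j,k}a_j(k)+\ket{j+1,k}b_{j+1}(k))$, and put
$\tau_x=N^{-1}\bigoplus_j\pi_j\otimes I_{\mathcal S_j^x}/\dim\mathcal S_j^x$.
The sum $\sum_x\tau_x$ commutes with all permutations, so by Schur's lemma it
equals $\tau[a]+\tau[b]$. Hence $\tau[\psi]=\sum_x\tau_x+\tau[c]$.

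Purifications of the same operator are related by an isometry. A free operation
therefore turns the joint state into a sum of purifications of the $\tau_x$,
labelled $\ket{x-}$, and of $\tau[c]$, labelled $\ket{0+}$. One evaluation changes
the reduced operator to $\sum_xZ_x\tau_xZ_x+\tau[c]$. By the same use of Schur's
lemma, this is $\tau[\psi]$ after the step. The final measurement splits
$\tau[\psi]$ into two positive operators and is realized in the same way. Both
operators are permutation invariant, so the error on each $f$ equals the error of
the walk.
\end{proof}

\section{Results}
\label{sec:res}

\begin{thm}\label{thm:main}
Let $r+r'\le N$, $d=r'-r\ge1$ and $\Theta=\arcsin(1-2\varepsilon)$.

(a) If $\sin(\Theta/d)\le1-\eta$ with $\eta>0$, then
\begin{equation}
m_\varepsilon=\sqrt{r(N-r)}\,\sin\frac{\Theta}{d}+O\Bigl(\sqrt{N/r'}\Bigr),
\label{eq:main}
\end{equation}
with a constant depending only on $\eta$. In particular, \eqref{eq:main} holds
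with an absolute constant for all $d\ge2$ and all $\varepsilon$, including the
sure-success case $\Theta=\pi/2$.

(b) If $d=1$, then $m_0=(1+o(1))\sqrt{r(N-r)}$ as $r\to\infty$, uniformly in $N$.
\end{thm}

Constants below may depend on $\eta$. If $d>cr$ for a constant $c>0$, then both
$m_\varepsilon$ and the main term are $O(\sqrt{N/r'})$, by \eqref{eq:He}. We may
therefore assume that $d/r$ is smaller than a constant, which is chosen last. In
particular $r$ is large. Put
\[
R(y)=\sqrt{(r-y)(N-r-y)},\quad R_0=R(0),\quad s(y)=\frac{2R(y)}{N-2y},\quad
\sigma=\sqrt{r/N}.
\]
Then $R'=-1/s$, $s(j)=\sin\alpha_j(r)$ and $r\le R_0\asymp r/\sigma$. The
remainder allowed in \eqref{eq:main} is $O(1/\sigma)$.

The following picture motivates the proof. The quantity $R(j)$ is the travel time
from level $j$ to level $r$ found in Ref.~\cite{Deng26}. Take it as a radius in a
plane, and take the relative phase of the two weights, divided by $d$, as the
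polar angle. One step then covers about a unit distance, and the goal is the ray
of angle $\Theta/d$. Grover iterations follow the circle of radius $R_0$, whereas
the shortest route is the perpendicular to the ray.

Along parallel straight routes with $T-t$ steps remaining, the polar angle is
\begin{equation}
g(t,y)=\Phi-\arcsin v(t,y),\qquad v(t,y)=\frac{T-t}{R(y)},\qquad T=R_0\sin\Phi.
\end{equation}
Both bounds rest on the identities
\begin{equation}
s\,g_y=-v\,g_t,\qquad \frac1R=\sqrt{1-v^2}\,g_t,\qquad
g_t^2-s^2g_y^2=\frac1{R^2},\label{eq:HJ}
\end{equation}
where subscripts on $g$ denote partial derivatives. We only use points where
$R/R_0$ and $1-v$ are bounded below by positive constants. There $s\asymp\sigma$,
and $R/R_0$, $s/\sigma$ and $g$ have bounded first and second derivatives as
functions of $(t/R_0,y/r)$. For real $k\in[r,r']$, Eq.~\eqref{eq:alpha} gives
\begin{equation}
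\sin\alpha_j(k)=s(j)\bigl(1+O(d/r)\bigr),\qquad
\dot\alpha_j=\frac{1+O(d/r)}{R(j)},\qquad \dot M_j=i\dot\alpha_jM_jY,
\label{eq:dot}
\end{equation}
where a dot denotes $\partial/\partial k$.

\subsection{The lower bound}

Consider a walk with $T$ steps and error at most $\varepsilon$. We may assume
$T=R_0\sin\Phi$ with $\Phi\le\Theta/d$. The final states satisfy
$|\ip{\psi(r)}{\psi(r')}|\le2\sqrt{\varepsilon(1-\varepsilon)}=\cos\Theta$, so
their distance on the unit sphere is at least $\Theta$. We will join them, up to a
small error, by a curve $\psi(k)$ of speed at most $\Phi+O(1/r)$. We use twice the
following fact: for $A=\mathrm{diag}(A_1,A_2)$ and $M=Z\cos\alpha+X\sin\alpha$,
\begin{equation}
MAM-A\quad\text{has eigenvalues}\quad\pm|A_1-A_2|\sin\alpha.\label{eq:comm}
\end{equation}

\subsubsection{Truncating the walk}

Let $D(y)=R_0-R(y)$. In the step from time $t$ to $t+1$, call the edge $(j,j+1)$
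\emph{active} if $j+1\le r$ and $D(j+1)\le t+\eta R_0/2$. On all other edges
replace $M_j(k)$ by $Z$. Every level occupied at time $t$ then has
$R(j)\ge T-t+\eta R_0/2$. Hence the estimates above apply, and the truncated state
$\psi^t(k)$ is defined and smooth for all real $k\in[r,r']$.

We first prove a propagation bound of the Lieb--Robinson type \cite{LR72}. Let
$\lambda$ be a small constant multiple of $\sigma$. On an active edge,
$D(j+1)-D(j)=(1+O(1/r))/s(j)$, and so
\[
\bigl(e^{\lambda(D(j+1)-D(j))}-1\bigr)\sin\alpha_j(k)\le(1+\eta/4)\lambda.
\]
Applying \eqref{eq:comm} to the weights $e^{\lambda D(j)}$ at each step gives
\begin{equation}
\sum_je^{\lambda D(j)}\|\psi_j^t\|^2\le e^{(1+\eta/4)\lambda t}.\label{eq:tail}
\end{equation}

An occupied level next to an inactive edge has $D(j)\ge t+\eta R_0/2-O(1/\sigma)$.
By \eqref{eq:tail}, such levels carry mass $e^{-\Omega(r)}$. On these edges
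$\|M_j(k)-Z\|^2=4(k-j)/(N-2j)=O(\sigma^2)$. For $k=r$ and $k=r'$, truncation
therefore changes the final state by
$O(T\sigma e^{-\Omega(r)})=O(1/r)$ in norm.

\subsubsection{The speed of the truncated state}

We bound $\|\dot\psi\|$ through a version of the quantum Fisher information
\cite{BC94} in which each level has its own weight. Since $g$ can be negative, we
first smooth its positive part. Let $\kappa=K/r$, with $K$ a large constant, and
set
\[
\chi(z)=\kappa\log(1+e^{z/\kappa}),\qquad A(t,j)=\chi(g(t,j)),\qquad
q(t,j)=e^{-g(t,j)/\kappa},
\]
\[
I_t=\sum_j\frac{\|\dot\psi_j^t\|^2}{A(t,j)},\qquad
J_t=\sum_jA(t,j)\|\psi_j^t\|^2.
\]
Splitting leaves both sums unchanged. As $A$ increases with $t$, components that
are idle or on inactive edges can only decrease $I_t$ and increase $J_t$.

On an active edge write $u=(a_j,b_{j+1})$, $M=M_j(k)$, $q=q(t,j)$,
$A_t=\mathrm{diag}(A(t,j),A(t,j+1))$ and
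\[
E=MA_{t+1}M-A_t=M(A_{t+1}-A_t)M+(MA_tM-A_t).
\]
The four values of $g$ involved differ by $O(1/r)$. Over this range $\chi'$ equals
$(1+q)^{-1}$ up to a relative error $O(\min(1,q)/K)$. Put
$\zeta=d/r+\min(1,q)/K$. By \eqref{eq:dot} and \eqref{eq:comm}, the eigenvalues of
$E$ are
\[
\frac{g_t\pm s|g_y|+O(\zeta/R_0)}{1+q}.
\]
Both numbers $g_t\pm s|g_y|=(1\pm v)g_t$ are of order $1/R_0$. So $E$ is positive
definite once $K$ is large and $d/r$ is small, and \eqref{eq:HJ} gives
$\det E=(1+O(\zeta))(1+q)^{-2}R^{-2}$. Consequently
\begin{equation}
\frac{\dot\alpha_j^2}{\det E}\,E=(1+q)^2(1+O(\zeta))E
\le\Bigl(1+\frac{Cd}r\Bigr)E+\frac{Cq}{R_0}.\label{eq:E}
\end{equation}

The step sends $u$ to $Mu$ and $\dot u$ to $M(\dot u+i\dot\alpha_jYu)$. From
$\ip u{A^{-1}u}=\max_z(2\,\mathrm{Re}\ip zu-\ip z{Az})$ one has, for positive
definite $A$ and $E$,
\[
\ip{u_1+u_2}{(A+E)^{-1}(u_1+u_2)}\le\ip{u_1}{A^{-1}u_1}+\ip{u_2}{E^{-1}u_2}.
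\]
Also $YE^{-1}Y=E/\det E$ for a real symmetric $2\times2$ matrix. The edge
therefore increases $I_t$ by at most $\dot\alpha_j^2\ip u{Eu}/\det E$, while it
increases $J_t$ by exactly $\ip u{Eu}$. Since $q(t,j)\le q(t,j+1)$, summing
\eqref{eq:E} over the edges gives
\begin{equation}
I_{t+1}-I_t\le\Bigl(1+\frac{Cd}r\Bigr)(J_{t+1}-J_t)
+\frac C{R_0}\sum_jq(t,j)\|\psi_j^t\|^2.\label{eq:step}
\end{equation}

To bound the last term, note that $\sin\Phi-v=(t-D\sin\Phi)/R$. By the mean value
theorem, $R_0g=\theta\,(t-D\sin\Phi)$ with $1\le\theta\le C_1$, where $C_1$ does
not depend on $K$. With $\ell=\max(0,D-(1+\eta/4)t)$, this gives
$R_0g\ge\eta t/2-C_1\ell$. Take $K$ so large that $C_1/(\kappa R_0)\le\lambda$.
Then \eqref{eq:tail} yields
\[
\sum_jq(t,j)\|\psi_j^t\|^2\le2e^{-\eta t/(2\kappa R_0)}.
\]
The sum of these bounds over $t$ is $O(1/\sigma)$, so the last terms of
\eqref{eq:step} add up to $O(1/r)$.

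Now $I_0=0$, and $A(T,j)=\chi(\Phi)\le\Phi+\kappa$ for every $j$. Summing
\eqref{eq:step} and using $d\Phi\le\pi/2$, we obtain
\[
\|\dot\psi^T\|^2\le\chi(\Phi)\bigl(\chi(\Phi)+O(1/r)\bigr),\qquad\text{so}\qquad
\|\dot\psi^T\|\le\Phi+O(1/r).
\]
Integration over $k\in[r,r']$ gives $\Theta-O(1/r)\le d\Phi+O(d/r)$. Hence
$T=R_0\sin\Phi\ge R_0\sin(\Theta/d)-O(1/\sigma)$, which is the lower bound in (a).

\subsection{The upper bound}

Now let $T=\lfloor R_0\sin(\Theta/d)\rfloor=R_0\sin\Phi$, so that
$d\Phi=\Theta+O(d/r)$. We prescribe the \emph{reference state} $\psi(r)$ exactly at
every step, and make it end on a single level. It is then enough to control one
inner product, which is how sure success is achieved.

Each level carries the space $\mathbb C^3$, with coordinates $a_j,b_j,c_j$. The
splitting is a unitary that takes $\psi_j(r)$ to a prescribed vector of the same
norm. Coordinates on edges without reference mass are left idle.

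\subsubsection{Moving mass across an edge}

\begin{lem}\label{lem:move}
Suppose reference masses $\mu_1,\mu_2$ at levels $j,j+1$ are assigned to the edge
between them. One step can change them into any $\mu_1',\mu_2'\ge0$ with the same
sum that satisfy
\begin{equation}
|\mu_1-\mu_1'|\le s(j)\Bigl(\sqrt{\mu_1\mu_2'}+\sqrt{\mu_1'\mu_2}\Bigr).
\label{eq:move}
\end{equation}
\end{lem}

\begin{proof}
Normalize the sum to 1 and write $\mu_1=\cos^2\beta$, $\mu_1'=\cos^2\beta'$ with
$\beta,\beta'\in[0,\pi/2]$. Then \eqref{eq:move} says that
$|\beta-\beta'|\le\bar\alpha=\arcsin s(j)$. By symmetry let $\beta'\ge\beta$. For
a suitable sign, $M_j(r)$ sends $(\cos\beta,\pm\sin\beta)$ to a vector whose first
entry has modulus $|\cos(\beta+\bar\alpha)|$. If $\beta+\bar\alpha\le\pi/2$, this
moves at least the required mass. Otherwise use
$(\cos\beta,\pm\cos\beta\cot\bar\alpha)$, whose second entry has modulus at most
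$\sin\beta$ and which moves all of $\mu_1$. In either case scale the vector down
until it moves the required mass, and leave the rest idle.
\end{proof}

In particular, $O(1/\sigma)$ steps redistribute the reference mass at will among
$O(1)$ consecutive levels.

Call a quadruple $(H,G,G',H')$ \emph{allowed} if the masses
$(\mu_1,\mu_2)=(G-H,H'-G)$ and $(\mu_1',\mu_2')=(G'-H,H'-G')$ are nonnegative and
satisfy \eqref{eq:move}. The right side of \eqref{eq:move} is concave, so the
allowed quadruples of an edge form a convex set. The next lemma lets a packet of
compact support move without leaving a tail behind.

\begin{lem}\label{lem:front}
Let $p\ge4$ be a sufficiently large integer, depending on $\eta$, and let
$w\ge8p$. Let $F'(y)$ be a positive multiple of $(y(w-y))^p$ on $[0,w]$ and zero
elsewhere. For every real $y$ and $|\nu|\le(1-\eta/2)s(j)$, the quadruple
\[
\bigl(F(y-\tfrac12),\,F(y+\tfrac\nu2),\,F(y-\tfrac\nu2),\,F(y+\tfrac12)\bigr)
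\]
is allowed.
\end{lem}

\begin{proof}
By symmetry let $\nu\ge0$ and $y\le w/2$. The points $y\pm\nu/2$ cut
$[y-\frac12,y+\frac12]$ into three intervals. Let $B_1,B_2,B_3$ be the integrals
of $F'$ over them, from left to right. It suffices to show
\begin{equation}
B_2\le(1+\eta/2)\,\nu\Bigl(\sqrt{(B_1+B_2)(B_2+B_3)}+\sqrt{B_1B_3}\Bigr).
\label{eq:B}
\end{equation}
Put $h=y+\nu/2$ and $\gamma=\eta/8$. If $h\le0$, then $B_2=0$.

Suppose $0<h\le\gamma^3p/16$. On the interval, $F'$ is nondecreasing and its factor
$(w-\cdot)^p$ varies by less than a factor 2. Thus $B_2\le\nu F'(h)$, and
\begin{align*}
B_1+B_2&\ge F'(h)\int_{\max(0,h-1/2)}^h(z/h)^p\,dz\ge\frac{hF'(h)}{2(p+1)},\\
B_3&\ge\gamma F'(h+\gamma)\ge\frac\gamma2F'(h)\binom p2\frac{\gamma^2}{h^2}.
\end{align*}
Hence $(B_1+B_2)B_3\ge F'(h)^2\gamma^3p/(16h)\ge F'(h)^2$, and \eqref{eq:B}
follows.

Suppose $h>\gamma^3p/16$. Then $(\log F')''=O(1/p)$ on the interval. For large $p$,
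$F'$ therefore lies between an exponential $ce^{bz}$ and $1+\eta/2$ times that
exponential. For the exponential, the ratio of $B_2$ to the bracket in
\eqref{eq:B} is
\[
\frac{\sinh(b\nu/2)}{\sinh(b(1+\nu)/4)+\sinh(b(1-\nu)/4)}
=\frac{\sinh(b\nu/4)}{\sinh(b/4)}\le\nu,
\]
with limiting value $\nu$ at $b=0$. This gives \eqref{eq:B}.
\end{proof}

\subsubsection{The reference state}

Fix $p$ as in Lemma~\ref{lem:front}, then a large constant $L$, and then a large
constant $W$. For $0\le t\le T$ define the position $\xi(t)\in[0,r]$ and the width
$w(t)$ of the packet by
\[
R(\xi(t))^2=R_0^2\cos^2\Phi+(T-t)^2,\qquad
w(t)=\bigl(W+\sigma\min(t,T-t)\bigr)^{2/5}.
\]
Then $\xi(0)=0$, and along this path $\xi'=sv$ and $v\le\sin\Phi\le1-\eta$. With
$\Delta$ denoting the change over one step,
\begin{equation}
\Delta w=O(\sigma w^{-3/2}),\qquad w/r=O(w^{-3/2}),\qquad
\sum_tw(t)^{-3}=O(1/\sigma).\label{eq:w}
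\end{equation}
Let $P$ be the distribution function with density proportional to $(z(1-z))^p$ on
$[0,1]$, and set
\[
z_t(y)=\frac{y-\xi(t)-1}{w(t)},\qquad F_t=P\circ z_t,\qquad
G_t(j)=\frac{F_t(j)+F_t(j+1)}2.
\]
We will make $G_t(j)$ the reference mass on the levels $0,\dots,j$ at time $t$.

Consider the step from $t$ to $t+1$. Put $\bar z=(z_t+z_{t+1})/2$,
$F=P\circ\bar z$ and $\nu=(z_t-z_{t+1})/\bar z'$. Then $F$ is a translate of a
function of the form in Lemma~\ref{lem:front}, and
\[
F_t(y)=F(y+\nu(y)/2),\qquad F_{t+1}(y)=F(y-\nu(y)/2).
\]
The affine function $\nu$ equals $\Delta\xi+\bar z\Delta w$ times a constant
$1+O((\Delta w/w)^2)$. Within distance 4 of the support of $F'$,
Eq.~\eqref{eq:w} therefore gives
\begin{equation}
\nu(y)=s(y)\bigl(v(t,y)+O(w^{-3/2})\bigr),\qquad\nu'=O(\sigma w^{-5/2}),
\label{eq:nu}
\end{equation}
with constants independent of $W$. For large $W$ we thus have
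$|\nu|\le(1-\eta/2)s(j)$ on each edge $(j,j+1)$ in this range. The other edges will
carry no mass.

Call a level \emph{inner} if it lies in the support of $F'$ at distance at least
$L$ from both ends. Define
\[
H(j)=\begin{cases}\frac12\bigl(F_t(j)+F_{t+1}(j)\bigr)&j\text{ inner},\\[2pt]
\frac12\bigl(F(j-\frac12)+F(j+\frac12)\bigr)&\text{otherwise}.\end{cases}
\]
The first line corresponds to the familiar box scheme for transport equations.
Assign to the edge $(j,j+1)$ the quadruple $(H(j),G_t(j),G_{t+1}(j),H(j+1))$. We
have $H(0)=0$, and the masses that level $j$ shares with its two edges add up to
$G_t(j)-G_t(j-1)$ before the step and to $G_{t+1}(j)-G_{t+1}(j-1)$ after it. It
remains to realize the quadruples.

\emph{No inner endpoint.} The quadruple is the average of those in
Lemma~\ref{lem:front} for $y=j$ and $y=j+1$. It is allowed by convexity, and we use
Lemma~\ref{lem:move}.

\emph{One inner endpoint.} On $[j-1,j+2]$ we have $F'=\varphi\,(1+O(p/L))$, where
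$\varphi=F'(j+\frac12)$. Hence $\mu_1$ and $\mu_2'$ are
$\frac12\varphi\,(1+\nu+O(p/L))$, while $\mu_2$ and $\mu_1'$ are
$\frac12\varphi\,(1-\nu+O(p/L))$. Moreover
\begin{equation}
|\mu_1-\mu_1'|=|G_t(j)-G_{t+1}(j)|\le(1-\eta/2)\,s(j)\,\varphi\,(1+O(p/L)).
\label{eq:flow}
\end{equation}
For large $L$ the quadruple is allowed, and we again use Lemma~\ref{lem:move}.

\emph{Two inner endpoints.} The estimates of the previous case still hold. In
addition, the definitions give $\mu_1'=\mu_2$ and $\mu_2'=\mu_1$ exactly. Let $h$ be
the distance from the edge to the nearer end of the support, so that
$F'''=O(\varphi/h^2)$ near the edge. The midpoint rule and \eqref{eq:nu} give
\begin{align*}
\mu:=\mu_1+\mu_2&=H(j+1)-H(j)=\varphi\bigl(1+O(h^{-2}+w^{-3/2})\bigr),\\
\mu_1-\mu_2&=G_t(j)-G_{t+1}(j)=\varphi\,s(j)\bigl(v(t,j)+O(h^{-2}+w^{-3/2})\bigr).
\end{align*}
Thus $\mu_1-\mu_2=\mu\,s(j)\,\tilde v$, where
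\begin{equation}
\tilde v=v(t,j)+O(h^{-2}+w^{-3/2}),\label{eq:vt}
\end{equation}
and $|\tilde v|\le1-\eta/4$ by \eqref{eq:flow}.

Write $M=M_j(r)$, $\alpha=\alpha_j(r)$ and $M^\perp=Z\sin\alpha-X\cos\alpha$. The
matrices $M,M^\perp,Y$ anticommute, and $Z=M\cos\alpha+M^\perp\sin\alpha$. We take
$u=(a_j,b_{j+1})$ to be an eigenvector of
$\tilde vM^\perp+\sqrt{1-\tilde v^2}\,Y$ with eigenvalue 1 and mass $\mu$. Then
$\ip u{Zu}=\mu s(j)\tilde v=-\ip{Mu}{ZMu}$. So $u$ has the prescribed masses
before and after the step.

\subsubsection{The relative phase}

Let $U_t(k)$ be the unitary of step $t$, and let $\psi^t$ be the reference state.
Let $\Gamma_t$ multiply level $j$ by $e^{idg(t,j)}$ near the packet, and by
arbitrary phases elsewhere. We show that
\[
V_t=U_t(r)^\dagger\,\Gamma_{t+1}^\dagger\,U_t(r')\,\Gamma_t
\]
almost fixes $\psi^t$. The splitting commutes with $\Gamma_t$, so we can work edge
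by edge.

By \eqref{eq:dot}, $M_j(r')=Me^{i\delta Y}$ with $\delta=(d/R)(1+O(d/r))$. So $V_t$
acts on an edge as $M\Gamma_{t+1}^\dagger Me^{i\delta Y}\Gamma_t$. There
$\Gamma_{t+1}=\Gamma_te^{idg_t}+O(d/rR_0)$, and $\Gamma_t$ is a scalar multiple of
$e^{-i\vartheta Z/2}$ with $\vartheta=dg_y+O(d/r^2)$. Since $MZM-Z=-2sM^\perp$,
\[
M\Gamma_t^\dagger M\Gamma_t=1-i\vartheta sM^\perp+O(\vartheta^2s).
\]
Now $\vartheta=O(d/r)$ and $\delta=O(d/R_0)$. Multiplying the factors and using
\eqref{eq:HJ}, we find on each edge
\begin{equation}
V_t=1+idg_t\Bigl(vM^\perp+\sqrt{1-v^2}\,Y-1\Bigr)+O\Bigl(\frac{d^2}{rR_0}\Bigr).
\label{eq:V}
\end{equation}

The bracket equals $-2\Pi$ for a projector $\Pi$. On an edge with two inner
endpoints, \eqref{eq:vt} gives $\ip u{\Pi u}=O(\mu(h^{-4}+w^{-3}))$. As
$\mu=O(h^p/w^{p+1})$ and $p\ge4$, these terms add up to $O(w^{-3})$. All remaining
components, idle or not, have total mass $O(w^{-p-1})$, and $V_t=1+O(d/R_0)$ on
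them. Therefore
\begin{equation}
|\ip{\psi^t}{(V_t-1)\psi^t}|\le\frac{Cd}{R_0}\Bigl(w^{-3}+\frac dr\Bigr),\qquad
\|(V_t-1)\psi^t\|^2\le\frac{Cd^2}{R_0^2}\Bigl(w^{-3}+\frac{d^2}{r^2}\Bigr).
\label{eq:two}
\end{equation}

The second of these errors enters the overlap only quadratically. To see this, put
$\mathcal U_t(k)=U_{t-1}(k)\cdots U_0(k)$ and
$\tilde V_t=\mathcal U_t(r)^\dagger V_t\,\mathcal U_t(r)$. Then
$\mathcal U_T(r)^\dagger\Gamma_T^\dagger\,\mathcal U_T(r')\Gamma_0
=\tilde V_{T-1}\cdots\tilde V_0$, and telescoping gives
\[
\ip{\psi^0}{\tilde V_{T-1}\cdots\tilde V_0\psi^0}-1
=\sum_t\ip{\psi^0}{(\tilde V_t-1)\psi^0}
+\sum_t\ip{(\tilde V_t^\dagger-1)\psi^0}{(\tilde V_{t-1}\cdots\tilde V_0-1)\psi^0}.
\]
By unitarity, the last sum has modulus at most
$(\sum_t\|(V_t-1)\psi^t\|)^2\le T\sum_t\|(V_t-1)\psi^t\|^2$. Since $Td=O(R_0)$,
Eqs.~\eqref{eq:w} and \eqref{eq:two} show that both sums are $O(d/r)$.

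The state $\psi^0$ occupies $O(1)$ levels next to level 0, and $g(0,0)=0$. So
$\Gamma_0\psi^0=\psi^0+O(d/r)$. Also $\Gamma_T\psi^T=e^{id\Phi}\psi^T$. We conclude
that
\begin{equation}
\ip{\mathcal U_T(r)\psi^0}{\mathcal U_T(r')\psi^0}=e^{i\Theta}+O(d/r).
\label{eq:overlap}
\end{equation}

\subsubsection{Removing the residual error}

The complete walk has five stages.
\begin{enumerate}
\item Prepare the reference state $\psi^0$ from level 0.
\item Run the $T$ steps constructed above.
\item Collect the reference mass in equal parts on two levels $j_*$ and $j_*+1$,
where $j_*=\xi(T)+O(1)$.
\item Make $n$ steps on the edge $(j_*,j_*+1)$, each with the reference vector
$(1,\pm i)/\sqrt2$ and the same sign.
\item Collect the reference mass on level $j_*$.
\end{enumerate}
Stages 1, 3 and 5 take $O(1/\sigma)$ steps by Lemma~\ref{lem:move}. In each of
these steps the unitaries for $r$ and $r'$ differ by $O(d/R_0)$, so together they
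change the overlap by $O(d/r)$. In stage 4 the reference vector is an eigenvector
of $Y$. Each step there keeps the two masses equal and multiplies the overlap
exactly by $e^{\pm i\delta}$, where $\delta\asymp d/R_0$.

By \eqref{eq:overlap}, the final overlaps for the two signs are
$\omega_\pm=e^{i(\Theta\pm n\delta)}+O(d/r)$, with a constant independent of $n$.
For a suitable $n=O(1/\sigma)$, their arguments satisfy
\[
\Theta-O(d/r)\le\theta_-\le\Theta\le\theta_+\le\Theta+O(d/r).
\]

The matrices $M_j(k)$ are real, so conjugating a walk conjugates its overlap. A
weighted direct sum of walks is again a walk, and its overlap is the corresponding
convex combination. In all these walks $\psi(r)$ ends entirely on level $j_*$.

If $\theta_+\ge\pi/2$, then $\mathrm{Re}\,\omega_+\le0\le\mathrm{Re}\,\omega_-$, and
a convex combination of $\omega_\pm$ and $\bar\omega_\pm$ is exactly zero. This
case always occurs when $\varepsilon=0$. The device of placing the origin in a
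convex hull is the one used in Ref.~\cite{UT13}. If $\theta_+<\pi/2$, we take the
equal combination of $\omega_+$ and $\bar\omega_+$. Its overlap is
$|\omega_+|\cos\theta_+$, while $\|\psi_{j_*}(r')\|\ge|\omega_+|$.

In both cases the normalized states on level $j_*$ have an overlap of modulus at
most $\cos\Theta$. The symmetric measurement for two pure states then errs with
probability at most $(1-\sin\Theta)/2=\varepsilon$. On every other level we answer
$r'$, which is always correct. The walk has $T+O(1/\sigma)$ steps, and
Theorem~\ref{thm:walk} completes the proof of Theorem~\ref{thm:main}(a).

\subsection{Distinguishing adjacent weights with certainty}

Let $d=1$, fix $0<\eta<1$, and let $r\to\infty$. Part (a) with
$\varepsilon=\eta/2$ gives $m_0\ge m_{\eta/2}=(1-\eta-o(1))R_0$.

For the upper bound, run stages 1 to 5 for this $\varepsilon$. After at most
$(1-\eta+o(1))R_0$ steps, $\psi(r)$ lies on one level $j_*$, and
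$R(j_*)\le(\sqrt{2\eta}+o(1))R_0$. Components on other levels are left idle and
give the answer $r'$. By \eqref{eq:alpha}, the edges from $j_*$ onward are those of
the problem with parameters $(N-2j_*,\,r-j_*,\,r+1-j_*)$. By \eqref{eq:He} and
Theorem~\ref{thm:walk}, that problem has a sure-success walk with $O(R(j_*))$
steps, where the constant is absolute. We apply this walk, tensored with the
identity, to the component on level $j_*$. Thus
$m_0\le(1+O(\sqrt\eta)+o(1))R_0$. Letting $\eta\to0$ proves
Theorem~\ref{thm:main}(b).

\subsection{Comparison with earlier algorithms}

In the algorithm of Ref.~\cite{UT13}, as in other schemes built from Grover
iterations, the amplitudes for a fixed weight are affine functions of the truth
table. The associated walk therefore uses only the edge $(0,1)$. A step on this edge
increases the angle between $\psi(r)$ and $\psi(r')$ by at most
$\alpha_0(r')-\alpha_0(r)$. For small $d/r$, any such sure-success scheme needs
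\begin{equation}
m\ge\frac{\pi}{2(\alpha_0(r')-\alpha_0(r))}=\frac{\pi R_0}{2d}+O(\sqrt{N/r}).
\label{eq:arc}
\end{equation}
The same bound holds for algorithms that realize an acceptance polynomial with
values in $[0,1]$ on the whole unit interval, as in Refs.~\cite{He18,Xu26}. This
follows from the Bernstein--Szeg\H o inequality in the variable $\alpha_0$.

\begin{table}[h]
\begin{tabular}{cccc}
\hline
$d$ & \ Estimate of Ref.~\cite{UT13}\ & \ Barrier \eqref{eq:arc}\ &
\ Theorem~\ref{thm:main}\ \\
\hline\hline
1 & $2$ & $\pi/2$ & $1$\\
2 & $1$ & $\pi/4$ & $1/\sqrt2$\\
3 & $2/3$ & $\pi/6$ & $1/2$\\
$d$ & $2/d$ & $\pi/2d$ & $\sin(\pi/2d)$\\
\hline
\end{tabular}
\caption{Coefficient of $\sqrt{r(N-r)}$ in the sure-success cost, for fixed $d$
and $r\to\infty$.}
\label{tab}
\end{table}

The coefficients are compared in Table~\ref{tab}. For example, telling $N/2-1$ from
$N/2+1$ with certainty takes $N/\sqrt8+O(1)$ evaluations, whereas the schemes above
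need at least $\pi N/8-O(1)$. In general the saving over \eqref{eq:arc} is of order
$R_0/d^3$, which dominates the remainder whenever $d=o(r^{1/3})$. For $d\to\infty$
the sine law reduces, at leading order, to the familiar Grover value $\pi R_0/2d$.

The remainder in \eqref{eq:main} cannot be made $o(\sqrt{N/r'})$ uniformly. At $r=0$
the main term vanishes, while $m_0$ is of order $\sqrt{N/r'}$ \cite{NW99}. The
constant in the remainder has not been optimized, so for fixed, well separated
weights the bounds of Ref.~\cite{He18} remain more precise.

\section{Conclusions}
\label{sec:con}

The quantum cost of weight decision has been determined up to an additive
$O(\sqrt{N/r'})$ for every gap $d\ge2$ and every error probability. For weights
bounded away from 0 and 1, the uncertainty is a bounded number of evaluations. For
adjacent weights and a fixed error $\varepsilon>0$, the cost is
$(1-2\varepsilon)\sqrt{r(N-r)}$ with a remainder of the same order.

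For adjacent weights with sure success only the leading term has been obtained, and
the size of the correction is left open. The theorem also does not give the leading
coefficient when $r'$ stays bounded as $N$ grows. Finally, only function
evaluations have been counted, and no bound is claimed on the number of other gates.

\end{document}
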